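\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\area}{area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\title[The optimal lower bound of sections]{On the optimal lower bound of pluricanonical sections over a Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a compact Riemann surface of genus $g\geq2$, and let $H$ be a smooth Hermitian metric on the canonical bundle $K_M$ whose curvature $\omega=-\sqrt{-1}\pa\bar\pa\log H$ is positive. We regard $\omega$ as a K\"ahler metric on $M$. Its area is $4\pi(g-1)$. For $S\in H^0(M,K_M^m)$ we write $\|S\|$ for the pointwise norm and put $\|S\|_{L^2}^2=\int_M\|S\|^2\omega$. If $\{S_i\}$ is an orthonormal basis, the Bergman function is
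\begin{equation}\label{quan}
\rho_m(x)=\sum_i\|S_i\|^2(x)=\sup_{S\neq0}\frac{\|S\|^2(x)}{\|S\|^2_{L^2}}.
\end{equation}
It is positive for $m\geq2$. We ask how small it can be.

On a fixed surface, the behavior of \eqref{quan} as $m\to\infty$ is known from the work of Tian \cite{Tian}, Zelditch \cite{Zel} and others. For a varying surface and every $m\geq 2$, Lu \cite[Theorem 1.1]{Lu} proved that
\begin{equation}\label{lu}
\rho_m\geq e^{-Cg^3/\delta^6},\qquad \delta=\min\Big(\delta',\frac1{\sqrt{K_1+K_2}}\Big).
\end{equation}
Here $\delta'$ is the injectivity radius, the Gauss curvature satisfies $-K_1\leq K\leq K_2$ with $K_1,K_2\geq0$, and $C$ is absolute. He also showed that no positive bound depends on $g$ and $m$ alone.

The later estimates known to us need either a power that is large relative to the geometry or a special metric. The partial $C^0$ estimates of Donaldson--Sun \cite{DS} and Liu--Sz\'ekelyhidi \cite{LS} are of the first kind. So is the explicit estimate of Wang \cite{Wang}, which gives $\rho_m\geq m/16\pi$ when $m\delta^2\geq2\pi^2$; Testorf \cite{Tes} has sharp estimates of this type for adjoint bundles. For the hyperbolic metric, Guan--Zhou \cite{GZ} compare the Bergman kernel with a logarithmic capacity, and Sun \cite{Sun} expresses it as a sum over geodesic loops.

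In this paper we fix $g$ and $m$ and find the smallest possible value of \eqref{quan} for a given small injectivity radius, up to a bounded factor. No curvature assumption is needed. The answer involves the numbers $e_n$ defined by $e_1=0$ and
\begin{equation}\label{rec}
e_n=\max_{1\leq j<n}\ \max_{0\leq q\leq1}\Big(\frac{q(1-q)}{1-q(1-q)}+qe_j+(1-q)e_{n-j}\Big).
\end{equation}
They satisfy
\begin{equation}\label{log}
\tfrac13\lfloor\log_2n\rfloor\leq e_n\leq\tfrac13\log_2n.
\end{equation}

We study these numbers in \S2. In \S3 we prove a lower bound with the optimal exponent, and in \S4 we obtain the optimal factor in front of the exponential. The matching example is built in \S5. Our results are as follows.

\begin{theorem}\label{main}
Let $g\geq2$, $m\geq2$ and $n=2(m-1)(g-1)-1$. There is a constant $c(g,m)>0$ such that for every $(M,H)$ as above, with injectivity radius $\delta$,
\[
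\inf_M\rho_m\geq\frac{c(g,m)}{\delta}\exp\Big(-\frac{\pi^2(4g^2+e_n)}{m\delta^2}\Big).
\]
\end{theorem}

This cannot be improved, even if the curvature is bounded as in \eqref{lu}.

\begin{theorem}\label{second}
Let $g,m,n$ be as above, with $(g,m)\neq(2,3)$. For every sufficiently small $\delta>0$ there is a pair $(M,H)$ of genus $g$, with injectivity radius $\delta$ and $|K|\leq1/(2\delta^2)$, such that
\[
\inf_M\rho_m\leq\frac{C(g,m)}{\delta}\exp\Big(-\frac{\pi^2(4g^2+e_n)}{m\delta^2}\Big).
\]
\end{theorem}

For $(g,m)=(2,3)$ the construction would need a quadratic differential that does not exist. Theorem \ref{main} holds for this pair, but we do not claim that it is optimal there.

The next theorem is uniform in $g$ and $m$.

\begin{theorem}\label{third}
Let $g,m,n$ be as in Theorem \ref{main}.
\begin{enumerate}
\item If the injectivity radius is at least $\delta$ and $m\delta^2\leq\pi^2$, then
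\[
\rho_m\geq\frac{10^{-8}\delta^2}{mg^3}\exp\Big(-\frac{\pi^2(4g^2+e_n)}{m\delta^2}\Big).
\]
\item If $\delta$ is defined as in \eqref{lu}, then, with absolute constants $C$ and $C'$,
\[
\rho_m\geq\frac m{16\pi}\exp\Big(-\frac{C(g^2+\log m)}{m\delta^2}\Big)\geq e^{-C'g^2/\delta^2}.
\]
\end{enumerate}
\end{theorem}

Thus $g^3/\delta^6$ in \eqref{lu} may be replaced by $g^2/\delta^2$. By Theorem \ref{second}, the factors $g^2$ and $\delta^{-2}$ and the term $\log m$ are all of the right order.

The proof of Theorem \ref{main} does not use the $\bar\pa$-estimate. We replace $K_M^m$ by the least favorable line bundle of the same degree. The zeros of its extremal section are critical points of a harmonic function, and we compare them with the critical points of a Green's function. This is modeled on Widom's theory of flat bundles over open surfaces \cite{Wid}; a related link between zeros and critical points of potentials appears in \cite{HW}. Estimating area by the lengths of level curves is classical, and was applied to Bergman kernels in \cite{BZ,Wang}. In the exponent, $4g^2$ comes from the handles of $M$, and $e_n$ comes from the branching of the level curves.

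\section{Weighted trees}

A \emph{weighted tree} is a finite rooted tree in which each vertex has two children or none, together with positive weights on the leaves whose sum is $1$. For a vertex $v$, let $p_v$ be the total weight of the leaves at or below $v$. If $v$ has children $v'$ and $v''$, put
\begin{equation}\label{kappa}
\kappa_v=\frac1{p_{v'}}+\frac1{p_{v''}}-\frac1{p_v}\geq3.
\end{equation}
The \emph{value} of the tree is $\sum1/\kappa_v$, summed over the vertices that are not leaves.

\begin{lemma}\label{tree1}
The largest value of a weighted tree with $n$ leaves is $e_n$. The sequence $e_n$ is strictly increasing and satisfies \eqref{log}. There is $\gamma_n>0$ such that a weighted tree with at most $n$ leaves and value at least $e_n-\gamma_n$ has exactly $n$ leaves, each of weight at least $\gamma_n$.
\end{lemma}

{\bf Proof.} If $q=p_{v'}/p_v$, then $1/\kappa_v=p_vf(q)$, where $f(q)=q(1-q)/(1-q(1-q))$. Splitting a tree at its root shows that the supremum of the values satisfies \eqref{rec}. The value extends continuously to nonnegative weights, and if some weight vanishes it equals the value of a tree with fewer leaves. Splitting a leaf in two strictly increases the value. Hence, by induction and compactness, $e_n>e_{n-1}$, the supremum is attained, and $\gamma_n$ exists.

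The lower bound in \eqref{log} follows from $e_{2n}\geq e_n+\frac13$. For the upper bound, use the standard inequality
\[
3f(q)\leq4q(1-q)\leq-q\log_2q-(1-q)\log_2(1-q).
\]
By induction and the concavity of the logarithm,
\[
3e_n\leq\max_{j,q}\Big(q\log_2\frac jq+(1-q)\log_2\frac{n-j}{1-q}\Big)\leq\log_2n.
\]
\qed

\begin{lemma}\label{tree2}
Consider a weighted tree with $n$ leaves and value $e_n$.
\begin{enumerate}
\item If $v'$ is a child of $v$ and is not a leaf, then $\kappa_{v'}>\kappa_v$.
\item For each leaf,
\[
\sum_v\kappa_v^{-2}\big(p_{v'}^{-2}-p_v^{-2}\big)=e_n,
\]
where $v$ runs over the vertices above the leaf and $v'$ is the child of $v$ in the direction of the leaf.
\end{enumerate}
\end{lemma}

{\bf Proof.} (1) Let $a$ be the weight of the other child of $v$, and let $b,c$ be the weights of the children of $v'$. Exchange the subtrees of weights $a$ and $c$. Only $\kappa_v$ and $\kappa_{v'}$ change, and their sum remains $\frac1a+\frac1b+\frac1c-\frac1{a+b+c}$. The new $\kappa_v$ is
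\[
\frac1c+\frac1{a+b}-\frac1{a+b+c}<\frac1c+\frac1b-\frac1{b+c}=\kappa_{v'}.
\]
If $\kappa_{v'}\leq\kappa_v$, the two numbers have moved apart, so the sum of their reciprocals has increased. This contradicts maximality.

(2) The left side is the partial derivative of the value with respect to the weight of the leaf. At a maximum these derivatives are all equal. The value is homogeneous of degree one, so by Euler's identity they equal $e_n$. \qed

\section{A lower bound estimate}

In this section and the next we work in greater generality. Let $(M,\omega)$ be a compact Riemann surface of genus $g\geq1$ with a smooth K\"ahler metric. Let $L$ be a Hermitian line bundle of degree $d\geq2g$ with curvature $m\omega$. Suppose that the injectivity radius is at least $\delta$, and put
\begin{equation}\label{not}
\mu=\frac{m\omega}{2\pi},\qquad\tau=\frac{m\delta^2}{\pi^2},\qquad n=d-2g+1,\qquad E=4g^2+e_n.
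\end{equation}
We assume $\tau\leq1$. For $L=K_M^m$ we have $d=2m(g-1)$, and $n$ is the number in Theorem \ref{main}.

Let $\Delta$ be the Laplace--Beltrami operator. We identify a divisor with a sum of point masses. Then $\mu(M)=d$, and a section $S$ with divisor $D$ satisfies
\begin{equation}\label{PL}
\Delta\log\|S\|=2\pi(D-\mu)
\end{equation}
as measures. We call a smoothly bounded closed disc $Q\subset M$ \emph{small} if $\mu(Q)<\tau$, that is, if $\area(Q)<2\delta^2/\pi$.

The injectivity radius enters only through the following lemma. Its proof uses Santal\'o's formula in the manner of Croke \cite{Cr}.

\begin{lemma}\label{short}
A smooth simple closed curve $\gamma$ of length $l<2\delta$ bounds a disc of area at most $l^2/2\pi$. In particular, it bounds a small disc.
\end{lemma}

{\bf Proof.} Closed balls of radius $l/2$ are discs. Since $g\geq1$, the curve bounds at most one disc. For $y\in\gamma$ we have $\gamma\subset\bar B(y,l/2)$. So $\gamma$ bounds a disc $Q$, and $Q\subset\bar B(y,l/2)$ for all $y\in\gamma$. For $z\in Q$ it follows that $\gamma\subset\bar B(z,l/2)$, and hence $Q\subset\bar B(z,l/2)$. Thus $Q$ has diameter at most $l/2$ in $M$. Geodesics minimize up to length $\delta$, so every geodesic segment in $Q$ has length at most $l/2$. Let $\ell(y,\alpha)$ be the exit time of the geodesic entering $Q$ at $y$ at angle $\alpha$ to the normal. Santal\'o's formula gives
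\[
2\pi\area(Q)=\int_\gamma\int_{-\pi/2}^{\pi/2}\ell(y,\alpha)\cos\alpha\,d\alpha\,dy\leq l^2.
\]
\qed

\begin{lemma}\label{frame}
Let $S$ be a holomorphic section of a line bundle with curvature $m\omega$. On a small disc $Q$ we can write $\|S\|=|f|e^\psi$, where $f$ is holomorphic and $0\leq\psi\leq1$.
\end{lemma}

{\bf Proof.} Solve $\Delta\psi=-m$ with $\psi|_{\pa Q}=0$. Then $\psi\geq0$, and the bundle has a holomorphic frame on $Q$ of norm $e^\psi$. For a regular value $t\in(0,\max\psi)$, let $A(t)$ and $l(t)$ be the area and the perimeter of $\{\psi>t\}$. Then $2\pi A\leq l^2$. If $l\geq2\delta$ this holds because $Q$ is small. Otherwise it follows from Lemma \ref{short}, since the discs bounded by the boundary curves cover $\{\psi>t\}$. Therefore
\[
2\pi A\leq\int_{\psi=t}|\nabla\psi|\int_{\psi=t}\frac1{|\nabla\psi|}=-mAA'.
\]
So $-A'\geq2\pi/m$, and $\max\psi\leq\mu(Q)\leq1$. \qed

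\medskip
Fix $x\in M$. Let $\Gamma(y,z)$ be the symmetric Green's function of $(M,\omega)$, normalized to have the singularity $\log|y-z|$, and put
\[
B_y(z)=\Gamma(y,z)-\Gamma(x,z).
\]
For $y\neq x$, the function $B_y$ is harmonic on $M\setminus\{x,y\}$ and tends to $+\infty$ at $x$ and to $-\infty$ at $y$. Its flux through each regular level is $2\pi$.

\begin{prop}\label{worst}
There are a line bundle $\tilde L$ with curvature $m\omega$, sections $S\in H^0(M,\tilde L)$ and $S'\in H^0(M,L)$, and a probability measure $\lambda$ on $Z=\{\|S\|=1\}$, with the following properties.
\begin{enumerate}
\item $\sup\|S\|=\sup\|S'\|=1$ and $\|S'\|(x)\geq\|S\|(x)>0$.
\item If $B=\int B_y\,d\lambda(y)$, then $\pa B$ vanishes on the divisor $D$ of $S$, with multiplicities.
\end{enumerate}
\end{prop}

{\bf Proof.} Give each line bundle of degree $d$ a metric of curvature $m\omega$. Let $\Sigma=\Sym^d(M\setminus\{x\})$, and define
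\[
\Phi(D,y)=\exp\Big(2\sum_{z\in D}B_y(z)\Big),\qquad(D,y)\in\Sigma\times M.
\]
By \eqref{PL}, $\Phi(D,y)=\|S\|^2(y)/\|S\|^2(x)$ if $S$ has divisor $D$. Local coordinates on $\Sigma$ are the coefficients of the monic polynomials $P$ that define the clusters of points of $D$. For holomorphic $\beta$,
\begin{equation}\label{roots}
\sum_{P(z)=0}\beta(z)=\frac1{2\pi\sqrt{-1}}\oint\beta\,\frac{dP}P.
\end{equation}
So the factor of $\Phi$ belonging to a cluster is smooth and positive for $y$ away from the cluster, and is $|P(y)|^2$ times a smooth positive function for $y$ near it. Hence $\Phi$ is smooth.

Since $d\geq2g$, the map $\Sym^dM\to\Pic^dM$ is a projective bundle, and no line bundle of degree $d$ has a base point. Thus $\Sigma\to\Pic^dM$ is a surjective submersion. Each fiber is the affine space of sections with a prescribed value of norm one at $x$. For an integer $j\geq1$ put
\[
F_j(D)=\frac1d\int_M\Phi(D,y)^j\,d\mu(y).
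\]
This function is smooth and is strictly convex on each fiber. It is proper, because it tends to infinity as $D$ tends to a divisor containing $x$. So it has a unique minimizer on each fiber, and the minimizer depends continuously on the fiber. Choose a fiber on which the minimum is largest, and let $D_j$ be the minimizer there.

We claim that $D_j$ is a critical point of $F_j$ on $\Sigma$. Take coordinates $(a,b)$ centered at $D_j$, where $a$ is a coordinate on $\Pic^dM$, and let $(a,b(a))$ be the minimizers. Then $\pa_bF_j(0,0)=0$, and
\[
F_j(a,b(a))\leq F_j(0,0)\leq F_j(0,b(a)).
\]
Since $b(a)\to0$, this gives $\pa_aF_j(0,0)\cdot a\leq o(|a|)$. The claim follows.

Let $D_j'$ be the minimizer in the fiber over $L$, and let $F_\infty(D)=\max_y\Phi(D,y)$. The functions $F_j^{1/j}$ increase to $F_\infty$, locally uniformly by Dini's theorem. Some compact subset of $\Sigma$ meets every fiber, so
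\[
F_j(D_j')^{1/j}\leq F_j(D_j)^{1/j}\leq\text{const}.
\]
As $F_1$ is proper, we may assume that $D_j\to D$ and $D_j'\to D'$ in $\Sigma$. Then $F_\infty(D')\leq F_\infty(D)$. The sections $S,S'$ with divisors $D,D'$ and supremum one satisfy (1).

After passing to a further subsequence, the probability measures proportional to $\Phi(D_j,\cdot)^{j-1}\mu$ converge to a probability measure $\lambda$. It is supported where $\Phi(D,\cdot)$ is maximal, that is, on $Z$. The claim gives $\int d_D\Phi(D,y)\,d\lambda(y)=0$ in the limit. Since $\Phi(D,\cdot)$ is a positive constant on $Z$, the divisor $D$ is a critical point of
\[
\tilde D\longmapsto\frac12\int\log\Phi(\tilde D,y)\,d\lambda(y)=\sum_{z\in\tilde D}B(z).
\]
Near a point $z=0$ of multiplicity $k$ in $D$, write $B=\operatorname{Re}\beta$ with $\beta$ holomorphic. Apply \eqref{roots} to $P=z^k+tz^i$, where $0\leq i<k$ and $t$ is complex, and differentiate at $t=0$. We get $\Res_0(\beta'z^{i-k})=0$. So $\beta'$ vanishes to order at least $k$, which is (2). \qed

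\medskip
Put $u=\log\|S\|$. We must bound $u(x)$ from below, and for the next three statements we assume that
\begin{equation}\label{five}
u(x)<-5.
\end{equation}
Choose a regular value $-t\in(-3,-2)$ of $u$. Take the component of $\{u<-t\}$ containing $x$, and add to it all components of its complement that do not meet $Z$. We obtain a smoothly bounded domain $\Omega\ni x$. It satisfies $u=-t$ on $\pa\Omega$ and $\bar\Omega\cap Z=\emptyset$, and every component of $M\setminus\Omega$ meets $Z$. Moreover,
\begin{equation}\label{nosmall}
\text{no component of $M\setminus\Omega$ lies in a small disc.}
\end{equation}
Indeed, on such a component Lemma \ref{frame} and the maximum principle would give $u\leq1-t<0$.

Let $G$ be the Green's function of $\Omega$ with singularity $-\log|z|$ at $x$, extended by zero to $M$. By \eqref{PL},
\begin{equation}\label{rep}
-u(x)=t+\sum_{z\in D}G(z)-\int G\,d\mu.
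\end{equation}
For $s>0$ the set $\Omega_s=\{G>s\}$ is connected. Let $N(s)$ be the number of zeros of $\pa G$ in $\Omega_s$, with multiplicities. By the Hopf lemma, $\pa G$ has finitely many zeros in $\Omega$.

\begin{lemma}\label{jensen}
Every bounded open interval $I\subset(0,\infty)$ contains a number $s$ such that
\[
\sum_{z\in D}G(z)\leq d\cdot s+\int_s^\infty N(s')\,ds'+\log\Big(1+\sqrt{\frac{7d}{\tau|I|}}\Big).
\]
\end{lemma}

{\bf Proof.} Fix $y\in Z$, and let $b_-$ and $b_+$ be the minimum and the maximum of $B_y$ on $\pa\Omega$. We first bound $b_+-b_-$.

Suppose a regular level $\{B_y=b\}$ has length less than $2\delta$. Then one of its curves bounds a small disc $Q$. The sets $\{B_y>b\}$ and $\{B_y<b\}$ are connected by the maximum principle, so $Q$ is the closure of one of them. Hence there is a conformal map $\zeta$ of $Q$ onto the unit disc with $|\zeta|=e^{-|B_y-b|}$, centered at $x$ or at $y$. Write $\|S\|=|f|e^\psi$ as in Lemma \ref{frame}. Since $|f|\leq1$, the Schwarz lemma gives $|f-f(0)|\leq2|\zeta|$. On $\{|\zeta|\leq e^{-6}\}$ we therefore have
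\[
\begin{array}{ll}
\|S\|\leq e(e^{-5}+2e^{-6})<e^{-3}&\text{if the center is }x,\\[2pt]
\|S\|\geq e^{-1}-2e^{-6}>e^{-2}&\text{if the center is }y.
\end{array}
\]
So this set misses $\pa\Omega$. It follows that $b>b_+-6$ in the first case and $b<b_-+6$ in the second.

Consequently the regular levels with $b_-+6<b<b_+-6$ have length at least $2\delta$. For these levels the Cauchy--Schwarz inequality gives
\[
\frac m{2\pi}\int_{B_y=b}\frac1{|\nabla B_y|}\geq\frac m{2\pi}\cdot\frac{4\delta^2}{2\pi}=\tau.
\]
By the coarea formula, $b_+-b_-\leq12+d/\tau\leq7d/\tau$.

The function $B_y-G$ is harmonic on $\Omega$. It has the same boundary values as the truncation of $B_y$ to $[b_-,b_+]$, whose energy on $M$ is $2\pi(b_+-b_-)$. Applying the Dirichlet principle and averaging in $y$, we get
\[
\int_\Omega|\nabla(B-G)|^2\leq\frac{14\pi d}\tau.
\]
Put $J(s)=\frac1{2\pi}\int_{G=s}|\nabla B|$. Since $\int_{G\in I}|\nabla G|^2=2\pi|I|$,
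\[
\frac1{|I|}\int_IJ(s)\,ds=\frac1{2\pi|I|}\int_{G\in I}|\nabla G||\nabla B|\leq1+\sqrt{\frac{7d}{\tau|I|}}.
\]
Choose $s\in I$ such that $J(s)$ satisfies the same bound and neither $\pa G$ nor $\pa B$ vanishes on $\pa\Omega_s$.

The function $\pa B/\pa G$ is meromorphic on $\Omega$ and equals $1$ at $x$. The domain $\Omega_s$ has Green's function $G-s$ and harmonic measure $|\nabla G|/2\pi$. The Poisson--Jensen formula and Proposition \ref{worst}(2) give
\[
\sum_{z\in D}(G(z)-s)_+\leq\sum_{\pa G(z)=0}(G(z)-s)_++\int_{\pa\Omega_s}\log\frac{|\nabla B|}{|\nabla G|}\cdot\frac{|\nabla G|}{2\pi}.
\]
The sum on the right equals $\int_s^\infty N$. The integral is at most $\log J(s)$ by concavity. As $G\leq s+(G-s)_+$ and $\deg D=d$, the lemma follows. \qed

\medskip
We now attach a tree to $G$. Let $s_0$ be the largest critical value of $G$ in $\Omega$, with $s_0=0$ if there is none. For a regular value $s>0$, let $X_1,\dots,X_b$ be the components of $M\setminus\Omega_s$. The Poincar\'e--Hopf theorem gives $\chi(\Omega_s)=1-N(s)$. So $\Omega_s$ is a disc exactly when $s>s_0$. Since $\chi(X_i)\leq1$, we also get
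\begin{equation}\label{euler}
N(s)\leq2g+b-1.
\end{equation}
By the maximum principle, each $X_i$ contains a component of $M\setminus\Omega$. The number
\[
p_i=\frac1{2\pi}\int_{\pa X_i}|\nabla G|>0
\]
is the harmonic measure of $X_i\cap\pa\Omega$ in $\Omega$, and $\sum p_i=1$. For $s>s_0$ there is one component. As $s$ decreases the components can only split, and their weights $p_i$ split additively.

Write each multiple splitting as a succession of binary ones. Let $s_1\geq\dots\geq s_k>0$ be the heights of the splittings in the order in which they occur, so that $s_1\leq s_0$. Let $\kappa_1,\dots,\kappa_k$ be the corresponding numbers \eqref{kappa}. Put $\kappa_0=1$, put $s_j=0$ for $j>k$, and set
\[
w_0=2g,\qquad w_j=1\quad(1\leq j<n),\qquad w_j=0\quad(j\geq n).
\]
Then $\sum w_j=d$. For regular $s\in(0,s_0)$,
\begin{equation}\label{count}
b=\#\{j\geq0:s_j>s\},\qquad\sum_{i=1}^b\frac1{p_i}=\sum_{s_j>s}\kappa_j.
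\end{equation}

Cutting $\{0<G<s_0\}$ along the critical levels divides it into annuli. If $G$ has flux $2\pi q$ on one of them, then $r=G/q$ and its harmonic conjugate $\vartheta\in\R/2\pi\Z$ are conformal coordinates there. On these annuli define a measure $\mu_0$ and a positive function $\sigma$ by
\[
\mu_0=\frac\tau{2\pi}\,dr\,d\vartheta,\qquad\mu=\sigma^2\mu_0.
\]

\begin{lemma}\label{area}
The mean of $\sigma$, and hence that of $\sigma^2$, is at least $1$ on every circle $r=\mathrm{const}$. The image of $\mu_0$ under $G$ has density at least $\tau\sum_{s_j>s}\kappa_j$.
\end{lemma}

{\bf Proof.} The length element on such a circle is $(\delta/\pi)\sigma\,d\vartheta$, so we must show that its length is at least $2\delta$. If not, the circle bounds a small disc $Q$. Let $s<s_0$ be its level. If $\Omega_s$ lies outside $Q$, then $Q$ is one of the $X_i$. If $\Omega_s$ lies inside $Q$, then $Q$ contains one of the $X_i$, because $\Omega_s$ is not a disc. Both cases contradict \eqref{nosmall}.

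The density of the image of $\mu_0$ is $\tau\sum1/q$, summed over the circles of the level. A circle of $\pa X_i$ has $q\leq p_i$. Now use \eqref{count}. \qed

\medskip
The first $\min(k,n-1)$ splittings form a weighted tree with at most $n$ leaves. By Lemma \ref{tree1}, both parts of
\begin{equation}\label{theta}
\theta=\frac1{2\tau}\Big(e_n-\sum_{j=1}^{\min(k,n-1)}\frac1{\kappa_j}\Big)+\sum_{j=0}^k\frac{(\tau\kappa_js_j-w_j)^2}{2\tau\kappa_j}
\end{equation}
are nonnegative.

\begin{prop}\label{key}
Under the assumption \eqref{five},
\begin{equation}\label{key1}
-u(x)\leq4+\frac E{2\tau}-\theta+\log\Big(1+\sqrt{\frac{7d}{\tau(s_{n-1}-s_n+1/d)}}\Big).
\end{equation}
In particular,
\begin{equation}\label{key2}
\|S'\|(x)\geq\frac{\sqrt\tau}{220\,d}\,e^{\theta-E/2\tau}.
\end{equation}
\end{prop}

{\bf Proof.} Apply Lemma \ref{jensen} with $I=(s_n,s_{n-1}+1/d)$. By \eqref{euler} and \eqref{count}, $N(s')\leq\sum_{s_j>s'}w_j$ for almost all $s'>s_n$. Hence, for $s\in I$,
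\[
d\cdot s+\int_s^\infty N\leq\sum_{j<n}w_j\max(s,s_j)\leq1+\sum_jw_js_j.
\]
By Lemma \ref{area},
\[
\int G\,d\mu\geq\int G\,d\mu_0\geq\frac\tau2\sum_{j=0}^k\kappa_js_j^2.
\]
Completing the squares gives
\[
\sum_{j=0}^k\Big(w_js_j-\frac\tau2\kappa_js_j^2\Big)=\frac E{2\tau}-\theta.
\]
Now \eqref{key1} follows from \eqref{rep}. The logarithm in it is at most $\log(4d/\sqrt\tau)$, and $4e^4<220$. This gives \eqref{key2}. \qed

\medskip
{\bf Proof of Theorem \ref{third}.} If \eqref{five} fails, then \eqref{key2} holds with $\theta=0$, because $e^{-5}>1/220$. Since $\|S'\|^2_{L^2}\leq4\pi(g-1)$ and $d=2m(g-1)$, in all cases
\[
\rho_m(x)\geq\frac{\delta^2e^{-E/\tau}}{16\pi^3\cdot220^2\,m(g-1)^3}.
\]
This proves (1).

For (2), first let $m\delta^2<2\pi^2$. Apply (1) with $\delta/\sqrt2$ in place of $\delta$, so that $\tau=m\delta^2/2\pi^2<1$. We obtain
\[
\rho_m/m\geq10^{-8}(mg)^{-3}\tau e^{-E/\tau}.
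\]
As $\tau\geq e^{-1/\tau}$ and $e_n\leq\frac13\log_2(2mg)$, the first inequality in (2) follows.

For $m\delta^2\geq2\pi^2$ we use \cite[Theorem B]{Wang}. It concerns a positive line bundle on a compact Riemann surface whose curvature form defines a metric with $|K|\leq\frac12$ and with no closed geodesic shorter than $2\sqrt2\pi$. It states that the Bergman function with respect to that metric is at least $1/16\pi$. The bundle $K_M^m$ and the metric $m\omega$ satisfy these hypotheses, so $\rho_m\geq m/16\pi$.

Finally, the Gauss--Bonnet theorem gives $K_1\geq1$. So $\delta\leq1$, and the second inequality in (2) follows. \qed

\section{The optimal estimate}

We keep the notation of \S3. In this section $c$ and $C$ are positive constants depending only on $g$ and $d$. If $\theta$ is large, \eqref{key2} is already stronger than Theorem \ref{main}. If it is not, we shall see that most of $\mu$ is spread evenly over a bounded number of long cylinders. On such cylinders a section has only a few narrow peaks.

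\begin{lemma}\label{cyl}
Let $A=\{r_1<r<r_2\}$ be contained in one of the annuli of \S3. Then
\[
\int_A\|S'\|^2\,d\mu_0\leq C\sqrt\tau.
\]
\end{lemma}

{\bf Proof.} Let $v=\log\|S'\|\leq0$, and let $D'$ be the divisor of $S'$. A bar denotes the mean in $\vartheta$. The zeros of $S'$ divide $(r_1,r_2)$ into at most $d+1$ intervals. On each of them $\bar v''\leq-\tau$, by \eqref{PL} and Lemma \ref{area}. So $\bar v\leq-\tau(r-r_*)^2/2$ there, where $r_*$ is the point of the closed interval at which $\bar v$ is largest. Hence, for $a>0$,
\begin{equation}\label{gauss}
\int_{r_1}^{r_2}e^{a\bar v}\,dr\leq(d+1)\sqrt{\frac{2\pi}{a\tau}}.
\end{equation}

Let $r_1+1<r<r_2-1$. On $A_r=(r-1,r+1)\times\R/2\pi\Z$ write $v=h+P$, where $h\leq0$ is harmonic and $P$ is the Green potential of $\Delta v$. The circle means of the Green's function of $A_r$ are bounded, so
\[
\overline{|P|}(r)\leq C(D'+\mu)(A_r).
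\]
By Harnack's inequality, $h\leq a\bar h$ on the middle circle, for an absolute constant $a\in(0,1)$. The exponential is $1$-Lipschitz on $(-\infty,0]$. So on that circle
\[
e^{2v}\leq e^v\leq e^{a\bar h}+|P|\leq e^{a\bar v}+|\bar P|+|P|.
\]
Integrate with respect to $\mu_0$, using \eqref{gauss} and $\int(D'+\mu)(A_r)\,dr\leq4d$. The omitted values of $r$ contribute at most $2\tau$. \qed

\begin{prop}\label{sharp}
The section $S'$ satisfies
\[
\|S'\|^2(x)\geq c\,\tau^{-1/2}e^{-E/\tau}\int_M\|S'\|^2\,d\mu.
\]
\end{prop}

{\bf Proof.} The integral is at most $d$, so the assertion is clear if \eqref{five} fails. It follows from \eqref{key2} if $\theta\geq\log(1/\tau)$, or if $\tau$ is bounded below in terms of $g$ and $d$. We may therefore assume that \eqref{five} holds and that $\tau(1+\theta)$ is as small as we wish.

By \eqref{theta} and Lemma \ref{tree1}, we have $k\geq n-1$ and $\kappa_j\leq C$ for $j<n$. Put $s_*=\sqrt{(1+\theta)/\tau}$. The second part of \eqref{theta} gives
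\begin{equation}\label{near}
|\tau\kappa_js_j-w_j|\leq C\tau s_*\quad(0\leq j<n),\qquad s_n<s_*.
\end{equation}
Since $\tau s_*$ is small, $s_{n-1}-s_*\geq c/\tau$. So the logarithm in \eqref{key1} is bounded, and
\begin{equation}\label{value}
\|S'\|^2(x)\geq c\,e^{2\theta-E/\tau}.
\end{equation}

Let $W$ be the part of the annuli on which $G>s_*$. For regular $s>s_*$ we have $N(s)\leq d$, and the level $\{G=s\}$ has at most $N(s)+1$ circles. So $W$ consists of at most $d(d+1)$ annuli. By Lemma \ref{area} and \eqref{near},
\[
d\geq\mu(W)\geq\mu_0(W)\geq\sum_{j<n}\tau\kappa_j(s_j-s_*)\geq d-C\tau s_*.
\]
Thus $\mu(M\setminus W)\leq C\tau s_*$. As the circle means of $\sigma$ are at least $1$, we also have
\[
\int_W(\sigma-1)^2\,d\mu_0\leq\mu(W)-\mu_0(W)\leq C\tau s_*.
\]
Using $\sigma^2\leq2+2(\sigma-1)^2$, $\|S'\|\leq1$ and Lemma \ref{cyl}, we obtain
\[
\int_M\|S'\|^2\,d\mu\leq2\int_W\|S'\|^2\,d\mu_0+C\tau s_*\leq C\sqrt{\tau(1+\theta)}.
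\]
Combine this with \eqref{value} and $e^{2\theta}\geq\sqrt{1+\theta}$. \qed

\medskip
{\bf Proof of Theorem \ref{main}.} If $m\delta^2\leq\pi^2$, apply Proposition \ref{sharp} to $L=K_M^m$. Otherwise apply it with $\pi/\sqrt m$ in place of $\delta$. This bounds $\rho_m$ below by a constant depending on $g$ and $m$, which suffices because $1/\delta<\sqrt m/\pi$. \qed

\section{An extremal example}

In this section we prove Theorem \ref{second}. All the handles of the surface will lie in a piece of area $O(\delta^2)$ containing the point $x$. The rest will be a tree of flat cylinders of circumference $2\delta$. The residue theorem will force every section to be much larger at one of the tips of the tree than at $x$.

Fix $(g,m)\neq(2,3)$. We use the notation \eqref{not} for $L=K_M^m$, and from now on $k=m-1$. Thus $n=k(2g-2)-1$. All constants, including those in $O(\cdot)$ and $\asymp$, depend only on $g$ and $m$.

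\begin{lemma}\label{strata}
There are a surface $M_0$ of genus $g$, distinct points $x,y_0\in M_0$, and a section $\varphi_0\in H^0(M_0,K_{M_0}^k)$ with divisor $x+ny_0$.
\end{lemma}

{\bf Proof.} By the theorem of Masur and Smillie \cite{MS}, every partition of $2g-2$ occurs as the orders of the zeros of an abelian differential of genus $g\geq2$. The same holds for partitions of $4g-4$ and quadratic differentials, except for the partition $(3,1)$. This settles $k=1,2$. For $k\geq3$ the general existence problem is treated in \cite{GT}; our case can be done directly.

If $(g,k)=(2,3)$, take the curve $w^2=z^5+1$ with $x=\infty$ and $y_0=(0,1)$. The function $w-1$ shows that $5y_0\sim5x$. So $3K_{M_0}\sim6x\sim x+5y_0$.

Otherwise $N=k(g-1)-1\geq g+1$. By \cite{Da}, any alternately rising and falling sequence of $N-1$ real numbers is the sequence of extreme values of a real polynomial $P$ of degree $N$. Take values of alternating signs, $g$ of them of modulus $2$ and the others of modulus $1$. Then $P^2-1$ has $2g+2$ simple roots, and its other roots are double. The smooth model $M_0$ of $w^2=P^2-1$ has genus $g$ and two points $x,y_0$ at infinity, and $K_{M_0}\sim(g-1)(x+y_0)$. Since $(P+w)(P-w)=1$, we have $Nx\sim Ny_0$. Hence $kK_{M_0}\sim(N+1)(x+y_0)\sim x+ny_0$. \qed

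\medskip
Take a weighted tree with $n$ leaves and value $e_n$. Join its root to a new vertex $o$ placed above it. For $v\neq o$, let $v^-$ be the parent of $v$. Put $t_o=2g$, put $t_v=0$ at the leaves, and put $t_v=1/\kappa_v$ at the other vertices. Give the edge from $v^-$ to $v$ the length
\[
l_v=(t_{v^-}-t_v)/p_v.
\]
This is positive by \eqref{kappa} and Lemma \ref{tree2}(1). Let $a_v$ be the distance from $o$ to $v$. On the same edge, let $\xi$ be the function that decreases at unit speed from $t_{v^-}/p_v$ to $t_v/p_v$.

At a branching vertex $v$, the two outgoing values of $\xi$ together exceed the incoming value by $t_v\kappa_v=1$. Induction from the leaves shows that at each interior point of an edge
\begin{equation}\label{xi}
\xi=(\text{total length below the point})-(\text{number of leaves below it})+1.
\end{equation}
In particular the total length is $2g+n-1=d$. By Lemma \ref{tree2}(2), along the path from $o$ to any leaf,
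\begin{equation}\label{path}
\int\xi\,da=\frac12\sum_v\frac{t_{v^-}^2-t_v^2}{p_v^2}=\frac{4g^2+e_n}2=\frac E2.
\end{equation}

Let $\eps>0$ be small, and put $R=\log(1/\eps)$. Define points $c_v$ of the $z$-plane as follows. The root has $c_v=0$, and the two children of a vertex $v$ are assigned $c_v$ and $c_v+\eps^{a_v}$. Let $y_1,\dots,y_n$ be the points assigned to the leaves, and let $P_\eps(z)=\prod(z-y_i)$. The next lemma is a version of the operation of breaking up a zero \cite{KZ}.

\begin{lemma}\label{break}
For small $\eps$ there are complex structures $M_\eps$ on $M_0$, depending continuously on $\eps$ and converging smoothly to the original one, with the following properties. They share a coordinate disc $\{|z|<2\}$ not containing $x$. There are sections $\varphi_\eps\in H^0(M_\eps,K_{M_\eps}^k)$ with divisor $x+y_1+\dots+y_n$, equal to $P_\eps(z)(dz)^k$ on this disc and to $\varphi_0$ near $x$.
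\end{lemma}

{\bf Proof.} After scaling $\varphi_0$, choose a coordinate disc $\{|w|<4\}$ at $y_0$ on which $\varphi_0=w^n(dw)^k$. For $|z|>1$ write $(P_\eps/z^n)^{1/k}=1+\sum_{j\geq1}b_jz^{-j}$. Put $\alpha=1+n/k$ and
\[
F_\eps(z)=z\Big(1+\sum_{b_j\neq0}\frac{\alpha b_j}{\alpha-j}z^{-j}\Big)^{1/\alpha}.
\]
No denominator vanishes: if $k\geq2$ then $\alpha\notin\Z$, and if $k=1$ then $b_j=0$ for $j>n$. Differentiating $F_\eps^\alpha$ gives $F_\eps^n(F_\eps')^k=P_\eps$. As $\eps\to0$ the points $y_i$ tend to $0$, so $F_\eps$ tends to the identity near $\{2\leq|z|\leq3\}$.

Remove from $M_0$ the closed disc bounded by the curve $w=F_\eps(z)$, $|z|=2$. Glue in $\{|z|<3\}$ by setting $w=F_\eps(z)$ on $\{2<|z|<3\}$. The two differentials agree on the overlap. A cut-off between $F_\eps$ and the identity identifies the new surface with $M_0$ as required. \qed

\medskip
We now define the metric. For $v\neq o$, give the annulus
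\[
A_v=\{2\eps^{a_v}<|z-c_v|<\eps^{a_{v^-}}/4\}
\]
the length element $|dz|/(\pi|z-c_v|)$. It becomes a flat cylinder of circumference $2$ and area $2Rl_v/\pi+O(1)$. The complement of these annuli consists of the following \emph{pieces}, where $\zeta=(z-c_v)/\eps^{a_v}$:
\begin{itemize}
\item the surface $M_\eps\setminus\{|z|<1/4\}$;
\item the set $\{|\zeta|\leq2,\ |\zeta|\geq1/4,\ |\zeta-1|\geq1/4\}$ for each branching vertex $v$;
\item the disc $\{|\zeta|\leq2\}$ for each leaf $v$.
\end{itemize}
Extend the metric smoothly and conformally over the pieces. On the first piece use metrics that vary continuously and converge smoothly as $\eps\to0$. On the others use fixed metrics in the coordinate $\zeta$, rotationally symmetric on the discs. The resulting metrics $ds_0$ have no closed geodesic shorter than some $l_0>0$ independent of $\eps$.

Choose a constant $\psi_0\geq0$ so large that $e^{\psi_0}l_0\geq2$ and that $e^{\psi_0}ds_0$ has $|K|\leq\frac12$. Let $\psi\geq0$ be a smooth function equal to $\psi_0$ within $ds_0$-distance $1$ of the pieces. At each end of each cylinder, let $\psi$ decrease to zero as a fixed function of the axial arc length, with $|\psi''|\leq\frac12$. Then $ds_1=e^\psi ds_0$ has $|K|\leq\frac12$.

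The shortest closed geodesic of $ds_1$ has length $2$. Indeed, a shorter one that met a piece would lie where $\psi=\psi_0$, which is impossible. A closed geodesic inside a cylinder winds around it by Clairaut's relation, so its length is at least $2$. The circles in the flat part have length exactly $2$. By Klingenberg's lemma \cite[Chapter 5]{CE}, the injectivity radius is at least $\min(\sqrt2\pi,1)$, and so it equals $1$.

Choose $\delta$ so that $\delta\,ds_1$ has area $4\pi(g-1)$. Its area form $\omega$ is then the curvature of a Hermitian metric $H$ on $K_{M_\eps}$. The injectivity radius is $\delta$, and $|K|\leq1/(2\delta^2)$. Since $d=\mu(M_\eps)=\tau(Rd+O(1))$, we have
\begin{equation}\label{R}
R=1/\tau+O(1),\qquad\mu(A_v)=l_v+O(\tau).
\end{equation}
By continuity, all sufficiently small values of $\delta$ occur.

\begin{lemma}\label{residue}
Every $S\in H^0(M_\eps,K_{M_\eps}^m)$ satisfies
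\[
\|S\|(x)\leq Ce^{-E/2\tau}\sum_{i=1}^n\|S\|(y_i).
\]
\end{lemma}

{\bf Proof.} Choose metrics $H_0$ on $K_{M_\eps}$ that converge smoothly as $\eps\to0$ and give $dz$ norm one on $\{|z|\leq1\}$. Write $\|S\|=\|S\|_{H_0}e^\Psi$, and put
\[
U(z)=\int_{|z'|<1/4}\log\frac1{|z-z'|}\,d\mu(z').
\]
Let $\eta$ be a fixed cut-off function supported in $\{|z|<1\}$ and equal to $1$ on $\{|z|\leq\frac12\}$. By \eqref{PL}, the Laplacian of $\Psi-\eta U$ is uniformly bounded with respect to smoothly converging conformal metrics on $M_\eps$. So this function has bounded oscillation. After multiplying $H$ by a constant, we may assume that $\Psi=\eta U+O(1)$.

The meromorphic $1$-form $S/\varphi_\eps$ has at most simple poles, at $x$ and the $y_i$. Its residues satisfy
\begin{equation}\label{res}
\Big|\Res_x\frac S{\varphi_\eps}\Big|\asymp\|S\|(x),\qquad\Big|\Res_{y_i}\frac S{\varphi_\eps}\Big|\asymp\frac{\|S\|(y_i)}{e^{U(y_i)}|P_\eps'(y_i)|}.
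\end{equation}
Let $\nu_i$ be the restriction of $\mu$ to $\{|z|<1/4\}$, minus the unit masses at the points $y_j$ with $j\neq i$. Then
\[
U(y_i)+\log|P_\eps'(y_i)|=R\int_0^\infty\nu_i(\{|z-y_i|<\eps^a\})\,da.
\]
Let $v$ be the leaf of $y_i$, and parametrize the path from $o$ to $v$ by $a\in[0,a_v]$. The integrand is bounded. By \eqref{R} and \eqref{xi}, it equals $\xi(a)+O(\tau)$ on $[0,a_v]$, except within distance $O(1/R)$ of a vertex. For $a>a_v$ it is $O(\tau\eps^{2(a-a_v)})$. By \eqref{path},
\[
U(y_i)+\log|P_\eps'(y_i)|=\frac{RE}2+O(1)=\frac E{2\tau}+O(1).
\]
The lemma follows from \eqref{res} and the residue theorem. \qed

\medskip
{\bf Proof of Theorem \ref{second}.} Let $v$ be the leaf of $y_i$, and consider the disc
\[
Q_i=\{\log|\zeta|\leq\tau^{-1/2}\},\qquad\zeta=(z-y_i)/\eps^{a_v}.
\]
For small $\eps$ it lies in the union of $A_v$ and the disc at $v$. So $\mu$ is rotationally symmetric on $Q_i$, and $\mu(Q_i)\asymp\sqrt\tau$. On $Q_i$ we can write $\|S\|=|f|e^{-h}$, where $f$ is holomorphic, $h$ is radial, $\Delta h=2\pi\mu$ and $h(y_i)=0$. In the variable $r=\log|\zeta|$ we have $h'(r)=\mu(\{|\zeta|<e^r\})$. This is $O(\tau e^{2r})$ for $r\leq0$ and $O(\tau(1+r))$ for $r\geq0$. Hence $h\leq C$ on $Q_i$. The mean value inequality on circles gives
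\[
\int_{Q_i}\|S\|^2\,d\mu\geq c\sqrt\tau\,\|S\|^2(y_i).
\]
By Lemma \ref{residue}, every section satisfies
\[
\|S\|^2(x)\leq C\tau^{-1/2}e^{-E/\tau}\|S\|^2_{L^2}.
\]
In view of \eqref{quan} and \eqref{not}, this proves the theorem. \qed

\end{document}
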